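\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\proof}{\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\square$\vspace{3mm}}

\begin{document}

\title{Ricci solitons of codimension one in spheres and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The Einstein hypersurfaces of a space of constant curvature have been known since the work of Fialkow \cite{Fialkow}; see also Ryan \cite{Ryan}. The classification rests on a pointwise fact: by the Gauss equation, all the principal curvatures are roots of a single quadratic polynomial. Ricci solitons, which generate the self-similar solutions of the Ricci flow, are the natural generalization of Einstein metrics, and one would like to know which of them occur as hypersurfaces. Here the pointwise argument breaks down, because the Hessian of the potential can absorb any spectrum of the shape operator.

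The problem has been studied under several additional hypotheses. Cho and Kimura \cite{ChoKimura} treated locally conformally flat hypersurfaces of space forms whose soliton field is a principal direction. Chen and Deshmukh \cite{ChenDeshmukh} classified the Euclidean hypersurfaces whose soliton field is the tangential part of the position vector, and Seko and Maeta \cite{SekoMaeta} considered complete solitons minimally immersed in Euclidean or hyperbolic space. The result closest to ours is the rigidity theorem of Guan, Lu and Xu \cite{GLX} for complete shrinking gradient solitons of codimension one in $\mathbb{R}^{n+1}$ with non-negative Ricci curvature.

When the ambient space is not flat, we know of no classification that is free from assumptions on the curvature or on the form of the potential. The purpose of this paper is to give one when the soliton constant and the ambient curvature have opposite signs, and for steady solitons in the sphere. We denote by $\mathbb{Q}^{n+1}_c$ the simply connected space form of curvature $c$, and \emph{we always assume $c\neq0$}.

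\begin{definition}
A \emph{gradient Ricci soliton hypersurface} is an isometric immersion $\psi:M^n\to\mathbb{Q}^{n+1}_c$ of a connected manifold, $n\ge3$, such that
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\rho\,g
\end{equation}
for some $f\in C^\infty(M)$ and $\rho\in\mathbb{R}$. It is called shrinking, steady or expanding according as $\rho>0$, $\rho=0$ or $\rho<0$.
\end{definition}

Our main results are the following.
\begin{itemize}
\item[(A)] A complete shrinking gradient Ricci soliton hypersurface of $\mathbb{H}^{n+1}$ covers a geodesic sphere, a horosphere or a tube around a geodesic (Theorem \ref{thm-hyp}). In particular, geodesic spheres are the only compact Ricci solitons, gradient or not, immersed in $\mathbb{H}^{n+1}$ with codimension one (Corollary \ref{cor-compact}).
\item[(B)] For $n\ge4$ no complete steady or expanding gradient Ricci soliton is a hypersurface of the unit sphere $\mathbb{S}^{n+1}$. More precisely, a complete gradient Ricci soliton hypersurface of $\mathbb{S}^{n+1}$ has $\rho\ge n-3$ (Theorem \ref{thm-sphere}).
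\end{itemize}
The immersion need not be proper or injective, and no bound or sign is imposed on any curvature. Both results come from a local statement governed by the constant
\begin{equation}\label{Lambda}
\Lambda=c\,\big(\rho-(n-2)c\big).
\end{equation}
\begin{itemize}
\item[(C)] If $\Lambda<0$, then at each point of a gradient Ricci soliton hypersurface, complete or not, some principal curvature has multiplicity at least $n-2$ (Theorem \ref{thm-local}).
\end{itemize}
This is the substitute for the quadratic equation of the Einstein case. It fails for $\Lambda=0$, as the Einstein products of two spheres show.

We do not obtain a full classification of shrinking solitons in the sphere, nor of steady and expanding solitons in hyperbolic space. For these we prove only the local structure given by Theorem \ref{thm-local}.

\

\noindent{\bf Plan of the paper.}
Section \ref{sec-prelim} contains the notation, the basic examples and the known facts on Ricci solitons that we use. In Section \ref{sec-equations} we differentiate \eqref{soliton} once. This gives a first order system for the principal curvatures which involves only two closed $1$-forms, and we show that these forms vanish in the directions of a multiple principal curvature.

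Section \ref{sec-local} is the core of the paper. We feed the first order system back into the Gauss equation. If the two forms are non-zero in at least two principal directions, a cyclic sum of Gauss equations eliminates every derivative and leaves an algebraic relation that four distinct numbers cannot satisfy (Proposition \ref{prop-two}). If they are non-zero in exactly one direction and there are at least three principal curvatures, then $\Lambda$ is a sum of two squares (Proposition \ref{prop-one}).

In Section \ref{sec-sphere} we combine (C) with the weak maximum principle for the weighted Laplacian to prove (B). Section \ref{sec-pinching} establishes an inequality of Hamilton--Ivey type for the curvature tensors that (C) allows in hyperbolic space. The idea of comparing the negative part of the curvature with the scalar curvature is due to Hamilton \cite{Hamilton95} and Ivey \cite{Ivey93} in dimension three, and was carried over to locally conformally flat solitons by Zhang \cite{Zhang}. In Section \ref{sec-hyp} we integrate this inequality against the weighted measure, in the manner of Ni and Wallach \cite{NW} and Petersen and Wylie \cite{PW}, and obtain (A).

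\section{Ricci soliton hypersurfaces}\label{sec-prelim}

Let $A$ be the shape operator of $\psi$ with respect to a local unit normal and let $H={\rm tr}\,A$. We write $\Rm$ for the curvature tensor and $R$ for the scalar curvature of $M$. The Gauss and Codazzi equations are
\begin{align}
&\Rm(X,Y)Z=c\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big)+\langle AY,Z\rangle AX-\langle AX,Z\rangle AY,\label{gauss}\\
&(\nabla_XA)Y=(\nabla_YA)X.\label{codazzi}
\end{align}
Thus $\Ric=(n-1)c+HA-A^2$, and \eqref{soliton} becomes
\begin{equation}\label{hess}
\nabla^2f=p(A),\qquad p(z)=z^2-Hz+\rho-(n-1)c .
\end{equation}

\begin{example}
Totally umbilical hypersurfaces are Einstein. A horosphere of $\mathbb{H}^{n+1}$ is flat, so it also carries the Gaussian solitons $f=\rho|x|^2/2$, for every $\rho$.
\end{example}

\begin{example}\label{ex-clifford}
For $2\le k\le n-2$ the product $\mathbb{S}^k(r_1)\times\mathbb{S}^{n-k}(r_2)\subset\mathbb{S}^{n+1}$ with $r_1^2=\frac{k-1}{n-2}$ and $r_2^2=\frac{n-k-1}{n-2}$ is Einstein with $\rho=n-2$, so that $\Lambda=0$. If $3\le k\le n-3$, no principal curvature has multiplicity at least $n-2$.
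\end{example}

\begin{example}\label{ex-cylinder}
The cylinder $\mathbb{R}\times\mathbb{S}^{n-1}(r)$ is a shrinking soliton with $\rho=(n-2)/r^2$ and $f=\rho t^2/2$. It embeds in $\mathbb{H}^{n+1}$ as a tube around a geodesic. For $r<1$ it is also immersed in $\mathbb{S}^{n+1}$, as the universal covering of $\mathbb{S}^1(\sqrt{1-r^2})\times\mathbb{S}^{n-1}(r)$.
\end{example}

We set $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$ and recall the following facts about a gradient Ricci soliton $(M,g,f)$.
\begin{itemize}
\item[(F1)] The metric and the potential are real analytic in harmonic coordinates \cite{Ivey96}.
\item[(F2)] If $M$ is complete, the weak maximum principle holds for $\Delta_f$ \cite{PRS}. That is, for each $u\in C^2(M)$ bounded above there are points $x_j$ with $u(x_j)\to\sup_Mu$ and $\limsup_j\Delta_fu(x_j)\le0$.
\item[(F3)] If $M$ is complete and shrinking, then either $M$ is flat or $R>0$ \cite{Chen}, \cite{PRS}. Moreover, $\int_M(1+|\Ric|^2)e^{-f}<\infty$ \cite{WW}, \cite{MS}.
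\item[(F4)] A complete shrinking soliton of dimension three has non-negative curvature operator \cite{Chen}. In any dimension, a complete shrinking soliton with non-negative curvature operator is locally symmetric. This is due to Munteanu and Wang \cite{MW}, and relies on \cite{Hamilton86} and \cite{BW}.
\end{itemize}

We shall also need a classical piece of linear algebra. The symbol $\wedge$ between symmetric forms denotes the Kulkarni--Nomizu product.

\begin{lemma}\label{lem-rank}
If $A$ and $B$ are symmetric, ${\rm rank}\,A\ge3$ and $A\wedge B=0$, then $B=0$.
\end{lemma}

\proof In a basis that diagonalizes $A$ we have $\lambda_iB_{jj}+\lambda_jB_{ii}=0$ and $\lambda_iB_{jk}=0$ for distinct $i,j,k$. The second relation gives $B_{jk}=0$, since some $i\notin\{j,k\}$ has $\lambda_i\ne0$. By the first, the ratios $B_{ii}/\lambda_i$ for three non-zero eigenvalues are pairwise opposite, hence zero. The same relation then gives $B_{jj}=0$ for all $j$. \qed

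\section{Some fundamental equations}\label{sec-equations}

This section and the next are local. We introduce the $1$-forms
\begin{equation}\label{munu}
\mu={\rm d}H-{\rm d}f\circ A,\qquad \nu=-c\,{\rm d}f .
\end{equation}

\begin{proposition}\label{prop-basic}
The forms $\mu$ and $\nu$ are closed, and for all tangent vectors $X,Y$
\begin{equation}\label{basic}
(\nabla_XA)AY-(\nabla_YA)AX=\mu(X)AY-\mu(Y)AX+\nu(X)Y-\nu(Y)X .
\end{equation}
\end{proposition}

\proof By \eqref{hess} the operators $\nabla^2f$ and $A$ commute. Together with \eqref{codazzi} this shows that ${\rm d}f\circ A$ is closed. Next, insert \eqref{hess} in the Ricci identity
\[
(\nabla_X\nabla^2f)Y-(\nabla_Y\nabla^2f)X=\Rm(X,Y)\nabla f .
\]
By \eqref{codazzi} the left side equals $(\nabla_XA)AY-(\nabla_YA)AX-X(H)AY+Y(H)AX$. Expanding the right side by \eqref{gauss} gives \eqref{basic}. \qed

On a dense open subset of $M$ the multiplicities of the principal curvatures are locally constant. There we denote by $\lambda_\alpha$, $1\le\alpha\le s$, the \emph{distinct} principal curvatures, by $m_\alpha$ their multiplicities and by $E_\alpha$ the eigenbundles. All of these are smooth.

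\begin{definition}
We call $\alpha$ \emph{inert} on an open set if $\mu$ and $\nu$ vanish identically on $E_\alpha$, and \emph{active} if at no point do both vanish on $E_\alpha$. A connected open set is \emph{regular} if the multiplicities are constant on it and each $\alpha$ is either inert or active.
\end{definition}

The regular sets cover a dense open subset of $M$. From now on we work on one of them, and we shrink it when convenient.

\begin{proposition}\label{prop-first}
Let $\alpha,\beta,\gamma$ be distinct and let $X\in E_\alpha$.
\begin{itemize}
\item[{\rm (i)}] $(\lambda_\beta-\lambda_\alpha)X(\lambda_\beta)=\mu(X)\lambda_\beta+\nu(X)$.
\item[{\rm (ii)}] If $m_\alpha\ge2$, then $X(\lambda_\alpha)=0$ and $\mu(X)\lambda_\alpha+\nu(X)=0$.
\item[{\rm (iii)}] $\langle\nabla_XY,Z\rangle=0$ for sections $Y$ of $E_\beta$ and $Z$ of $E_\gamma$.
\item[{\rm (iv)}] For sections $Y,Y'$ of $E_\beta$, the component of $\nabla_YY'$ orthogonal to $E_\beta$ is $\langle Y,Y'\rangle\eta_\beta$, where $\eta_\beta\perp E_\beta$ is defined by $\langle\eta_\beta,X\rangle=X(\lambda_\beta)/(\lambda_\beta-\lambda_\alpha)$.
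\item[{\rm (v)}] For unit vectors $X\in E_\alpha$ and $Y\in E_\beta$,
\begin{equation}\label{gauss-eta}
c+\lambda_\alpha\lambda_\beta=\langle\nabla_X\eta_\beta,X\rangle+\langle\nabla_Y\eta_\alpha,Y\rangle-\langle\eta_\beta,X\rangle^2-\langle\eta_\alpha,Y\rangle^2+\langle\eta_\alpha,\eta_\beta\rangle .
\end{equation}
\end{itemize}
\end{proposition}

\proof The tensor $\langle(\nabla_XA)Y,Z\rangle$ is totally symmetric. It equals $X(\lambda_\beta)\langle Y,Z\rangle$ if $Y,Z\in E_\beta$, and $(\lambda_\beta-\lambda_\gamma)\langle\nabla_XY,Z\rangle$ if $Y\in E_\beta$ and $Z\in E_\gamma$. Symmetry gives (iv) and the first half of (ii).

For $X\in E_\alpha$ and $Y\in E_\beta$, where we now allow $\alpha=\beta$, equation \eqref{basic} reads
\[
(\lambda_\beta-\lambda_\alpha)(\nabla_XA)Y=\big(\mu(X)\lambda_\beta+\nu(X)\big)Y-\big(\mu(Y)\lambda_\alpha+\nu(Y)\big)X .
\]
This yields (i), (iii) and the second half of (ii).

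To prove (v), extend $X$ and $Y$ to unit sections and put $a=\langle\eta_\alpha,Y\rangle$, $b=\langle\eta_\beta,X\rangle$. By (iii) and (iv),
\[
\nabla_YY=\eta_\beta+Y_1,\qquad\nabla_XY=-aX+Y_2,\qquad\nabla_YX=-bY+X_1,
\]
where $Y_1,Y_2\in E_\beta$ are orthogonal to $Y$ and $X_1\in E_\alpha$ is orthogonal to $X$. Hence
\begin{align*}
\langle\nabla_X\nabla_YY,X\rangle&=\langle\nabla_X\eta_\beta,X\rangle-\langle\eta_\alpha,Y_1\rangle,\\
-\langle\nabla_Y\nabla_XY,X\rangle&=Y(a)=\langle\nabla_Y\eta_\alpha,Y\rangle+\langle\eta_\alpha,\eta_\beta+Y_1\rangle,\\
-\langle\nabla_{[X,Y]}Y,X\rangle&=-a^2-b^2 .
\end{align*}
The sum of the left sides is $c+\lambda_\alpha\lambda_\beta$ by \eqref{gauss}. \qed

\begin{lemma}\label{lem-inert}
If $2\le m_\alpha\le n-2$, then $\alpha$ is inert. The same holds if $m_\alpha=n-1$ and $\lambda_\alpha$ has no zeros.
\end{lemma}

\proof Let $X\in E_\alpha$. By (i) and (ii) of Proposition \ref{prop-first},
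\[
cX(f)=\lambda_\alpha\mu(X),\qquad X(\lambda_\beta)=\mu(X)\ \ (\beta\neq\alpha),\qquad X(H)=(n-m_\alpha)\mu(X).
\]
In particular, it suffices to show that $\mu$ vanishes on $E_\alpha$. Comparing with $X(H)=\mu(X)+\lambda_\alpha X(f)$ we find
\[
\big(\lambda_\alpha^2-(n-m_\alpha-1)c\big)\,\mu(X)=0 .
\]
This settles the case $m_\alpha=n-1$.

Suppose that $m_\alpha\le n-2$ and that $\alpha$ is active. Then $\lambda_\alpha$ is a non-zero constant. So $\eta_\alpha=0$ and the leaves of $E_\alpha$ are totally geodesic, and on each leaf $\mu=(c/\lambda_\alpha)\,{\rm d}f$. Fix $\beta\ne\alpha$ and set $d=\lambda_\beta-\lambda_\alpha$. Along a geodesic of a leaf with unit tangent $X$ we have $\langle\eta_\beta,X\rangle=\mu(X)/d$ and $X(d)=\mu(X)$. Therefore \eqref{gauss-eta} and \eqref{hess} give
\[
c+\lambda_\alpha\lambda_\beta=\frac{c\,p(\lambda_\alpha)}{\lambda_\alpha d}-\frac{2\mu(X)^2}{d^2}\cdot
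\]
Thus $\mu(X)^2$ is the same for all unit vectors $X\in E_\alpha$ at a given point. Since $m_\alpha\ge2$ it is zero, a contradiction. \qed

Assume now that $s\ge3$. By Lemma \ref{lem-inert} every active index $k$ has $m_k=1$. Let $e_k$ be a unit section of $E_k$, write $\mu_k,\nu_k,f_k$ for $\mu(e_k),\nu(e_k),e_k(f)$, and put
\[
\ell_k(z)=\mu_kz+\nu_k,\qquad v_k(z)=\frac{\ell_k(z)}{z-\lambda_k},\qquad\Gamma_{\beta k}=\frac{\ell_k(\lambda_\beta)}{(\lambda_\beta-\lambda_k)^2}\cdot
\]
Sums over $k$ will run over the active indices. Proposition \ref{prop-first} gives
\begin{equation}\label{loewner}
e_k(\lambda_\beta)=v_k(\lambda_\beta)\quad(\beta\ne k),\qquad\eta_\beta=\sum_{k\ne\beta}\Gamma_{\beta k}e_k .
\end{equation}
The first of these equations has the form of the Loewner-type systems of Gibbons and Tsarev \cite{GT}, although we shall use no result from that theory.

The term $\langle\nabla_X\eta_\beta,X\rangle$ in \eqref{gauss-eta} equals $e_\alpha(\Gamma_{\beta\alpha})-\langle\eta_\alpha,\eta_\beta\rangle$ if $\alpha$ is active, and $-\langle\eta_\alpha,\eta_\beta\rangle$ if $\alpha$ is inert. Hence
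\begin{equation}\label{gauss-frame}
c+\lambda_\alpha\lambda_\beta=T_{\alpha\beta}+T_{\beta\alpha}-\sum_{k\ne\alpha,\beta}\Gamma_{\alpha k}\Gamma_{\beta k},
\end{equation}
where $T_{\alpha\beta}=e_\alpha(\Gamma_{\beta\alpha})-\Gamma_{\beta\alpha}^2$ for $\alpha$ active and $T_{\alpha\beta}=0$ for $\alpha$ inert. Since $c\ne0$, the gradient of $f$ is orthogonal to the inert eigenbundles. So \eqref{hess} gives
\begin{equation}\label{hess-frame}
p(\lambda_\alpha)+\sum_{k\ne\alpha}\Gamma_{\alpha k}f_k=
\begin{cases}
e_\alpha(f_\alpha)&\mbox{if $\alpha$ is active},\\
0&\mbox{if $\alpha$ is inert}.
\end{cases}
\end{equation}
Finally, $f$ is not constant on any open set where $s\ge3$, for otherwise the quadratic polynomial $p$ would have three roots. We may thus assume ${\rm d}f\ne0$; in particular there is at least one active index.

\section{The number of principal curvatures}\label{sec-local}

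\begin{proposition}\label{prop-two}
If $s\ge3$ and at least two indices are active, then $s=3$.
\end{proposition}

\proof We assume $s\ge4$ and reach a contradiction in three steps.

\vspace{2mm}
\noindent\emph{Step 1: $\mu=\theta\,{\rm d}f$ for a constant $\theta$.} Let $i\ne k$ be active and let $\beta\ne i,k$. Set
\[
z=\lambda_\beta,\qquad\varepsilon=(\nabla_{e_i}\mu)(e_k),\qquad\omega=\frac{\mu_i\nu_k-\mu_k\nu_i}{\lambda_i-\lambda_k}\cdot
\]
Both $\omega$ and $\varepsilon$ are symmetric in $i$ and $k$, the latter because $\mu$ is closed. We have $\nabla_{e_i}e_k=-\Gamma_{ik}e_i$ and $\nabla^2f(e_i,e_k)=0$. Hence
\[
e_i(\mu_k)=\varepsilon-\Gamma_{ik}\mu_i,\qquad e_i(\nu_k)=-\Gamma_{ik}\nu_i .
\]
By \eqref{loewner}, $\nabla^2\lambda_\beta(e_i,e_k)=e_i\big(v_k(\lambda_\beta)\big)+\Gamma_{ik}v_i(z)$. Carrying out the differentiation we obtain
\[
(z-\lambda_k)\nabla^2\lambda_\beta(e_i,e_k)=\varepsilon z+\mu_kv_i(z)+\Big[v_i(z)\big(v_k(\lambda_i)-v_k(z)\big)+v_k(z)v_i(\lambda_k)\Big].
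\]
The bracket equals
\[
\frac{\ell_i(z)\ell_k(\lambda_k)-\ell_k(z)\ell_i(\lambda_k)}{(\lambda_i-\lambda_k)(z-\lambda_k)}=\omega .
\]
Therefore
\[
(z-\lambda_i)(z-\lambda_k)\nabla^2\lambda_\beta(e_i,e_k)=(z-\lambda_i)(\varepsilon z+\omega)+\mu_k\ell_i(z).
\]
The left side is symmetric in $i$ and $k$. Subtracting the same equation with $i$ and $k$ interchanged gives
\[
\varepsilon\lambda_\beta+2\omega=0 .
\]
Since $s\ge4$, this holds for two different values $\lambda_\beta$, so that $\varepsilon=\omega=0$.

The vanishing of $\omega$ for all active pairs means that $\mu\wedge{\rm d}f=0$. So $\mu=\theta\,{\rm d}f$ for a function $\theta$, and $f_k\ne0$ for each active $k$. Now $0=\varepsilon=e_i(\theta)f_k$ shows that $e_i(\theta)=0$ for every active $i$. If $X$ lies in an inert eigenbundle, then $0={\rm d}\mu(X,e_k)=X(\theta)f_k$. Hence $\theta$ is constant.

\vspace{2mm}
\noindent\emph{Step 2: the Gauss equation.} Put $L_\alpha=\theta\lambda_\alpha-c$ and $p_\alpha=p(\lambda_\alpha)$. By Step 1, $\ell_k(\lambda_\beta)=f_kL_\beta$. Define
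\[
\chi_\alpha=\sum_{k\ne\alpha}\frac{f_k^2}{\lambda_\alpha-\lambda_k},\qquad\tau_\alpha=\sum_{k\ne\alpha}\frac{f_k^2}{(\lambda_\alpha-\lambda_k)^2},\qquad b_\alpha=f_\alpha\big(e_\alpha(\lambda_\alpha)-\theta f_\alpha\big),
\]
with the convention that $f_\alpha=b_\alpha=0$ for inert $\alpha$. Fix $\alpha\ne\beta$ and let $d=\lambda_\beta-\lambda_\alpha$.

Suppose first that $\alpha$ is active. Then $\Gamma_{\beta\alpha}=f_\alpha L_\beta/d^2$ and $e_\alpha(\lambda_\beta)=f_\alpha L_\beta/d$, while $e_\alpha(f_\alpha)=p_\alpha+L_\alpha\tau_\alpha$ by \eqref{hess-frame}. Using $L_\beta=L_\alpha+\theta d$ we get
\[
T_{\alpha\beta}=L_\beta\left(\frac{p_\alpha+L_\alpha\tau_\alpha}{d^2}+\frac{2b_\alpha}{d^3}-\frac{3f_\alpha^2L_\alpha}{d^4}\right).
\]
By \eqref{hess-frame} this formula also holds for inert $\alpha$, both sides being zero.

For $y-x=d$ one has
\[
\frac1{x^2y^2}=\frac1{d^2}\Big(\frac1{x^2}+\frac1{y^2}\Big)-\frac2{d^3}\Big(\frac1x-\frac1y\Big).
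\]
Applying this with $x=\lambda_\alpha-\lambda_k$ and $y=\lambda_\beta-\lambda_k$ gives
\[
\sum_{k\ne\alpha,\beta}\Gamma_{\alpha k}\Gamma_{\beta k}=L_\alpha L_\beta\left(\frac{\tau_\alpha+\tau_\beta}{d^2}-\frac{2(\chi_\alpha-\chi_\beta)}{d^3}-\frac{3(f_\alpha^2+f_\beta^2)}{d^4}\right).
\]
We substitute in \eqref{gauss-frame}. Setting $N_\alpha=b_\alpha+L_\alpha\chi_\alpha$, we arrive at
\begin{equation}\label{reduced}
(\lambda_\beta-\lambda_\alpha)^3(c+\lambda_\alpha\lambda_\beta)=(\lambda_\beta-\lambda_\alpha)(L_\beta p_\alpha+L_\alpha p_\beta)+2(L_\beta N_\alpha-L_\alpha N_\beta).
\end{equation}

\vspace{2mm}
\noindent\emph{Step 3: elimination of the derivatives.} Let $x=\lambda_\alpha$, $y=\lambda_\beta$ and $z=\lambda_\gamma$ be distinct. Multiply \eqref{reduced} by $L_\gamma$ and sum cyclically. The terms containing $N$ cancel, and we are left with
\begin{equation}\label{cyclic}
\sum_{\rm cyc}(y-x)^3(c+xy)(\theta z-c)=\sum_{\rm cyc}(y-z)\,p(x)(\theta y-c)(\theta z-c).
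\end{equation}
Let $V=(y-x)(z-y)(x-z)$, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $x,y,z$. We work at a fixed point, so that the coefficients of $p$ are fixed numbers.

As a polynomial in $x,y,z$, the right side of \eqref{cyclic} is alternating and has degree at most two in each variable. It is therefore $V$ times a number that does not depend on the triple. For the left side we use
\[
\sum_{\rm cyc}(y-x)^3=3V,\qquad\sum_{\rm cyc}(y-x)^3z=\sigma_1V,\qquad\sum_{\rm cyc}(y-x)^3xy=(4\sigma_2-\sigma_1^2)V .
\]
It follows that
\[
G(x,y,z)=c(\sigma_1^2-4\sigma_2)+c\,\theta\sigma_1+3\theta\sigma_3
\]
takes the same value on all triples of distinct principal curvatures. If $x,y,z,w$ are four distinct principal curvatures, then
\[
0=\frac{G(x,y,z)-G(x,y,w)}{z-w}=c(z+w-2x-2y)+c\,\theta+3\theta xy .
\]
Interchanging $y$ and $z$ and subtracting, we find $3(y-z)(\theta x-c)=0$. Thus $\theta x=c$ for every principal curvature $x$, which is impossible because $c\ne0$. \qed

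\begin{proposition}\label{prop-one}
If $s\ge3$ and exactly one index is active, then $\Lambda>0$.
\end{proposition}

\proof Let $1$ be the active index and put $a=\lambda_1$. Choose two inert indices $\alpha$ and $\beta$, and set
\[
x=\lambda_\alpha,\qquad y=\lambda_\beta,\qquad B=\Gamma_{\alpha1},\qquad C=\Gamma_{\beta1},\qquad N=yB-xC .
\]
By the definition of $\Gamma$ and by \eqref{hess-frame} and \eqref{gauss-frame},
\begin{align}
&B(x-a)^2=\mu_1x-cf_1,\qquad C(y-a)^2=\mu_1y-cf_1,\label{one-1}\\
&Bf_1=-p(x),\qquad Cf_1=-p(y),\label{one-2}\\
&BC=-(c+xy).\label{one-3}
\end{align}
Eliminating $\mu_1$ from \eqref{one-1} gives
\[
a^2N-2axy(B-C)+xy(xB-yC)=-cf_1(y-x).
\]
Eliminating $H$ from \eqref{one-2} gives
\[
-f_1N=(y-x)\big(\rho-(n-1)c-xy\big).
\]
We multiply the first of these by $N$ and use the second, together with the consequence
\[
N(xB-yC)=xy(B-C)^2+(y-x)^2(c+xy)
\]
of \eqref{one-3}. The result is
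\[
\big(aN-xy(B-C)\big)^2+xy(y-x)^2(c+xy)=c\,(y-x)^2\big(\rho-(n-1)c-xy\big).
\]
In view of \eqref{Lambda}, this is
\begin{equation}\label{squares}
\Lambda=(c+xy)^2+\left(\frac{aN-xy(B-C)}{y-x}\right)^2 .
\end{equation}
Hence $\Lambda\ge0$.

If $\Lambda=0$, then $xy\equiv-c\ne0$ and $BC\equiv0$. Differentiating $xy$ along $e_1$ gives $yB(x-a)+xC(y-a)=0$, so that $B=C=0$. Then \eqref{one-1} forces $\mu_1=f_1=0$, although the index $1$ is active. \qed

We can now describe the local structure.

\begin{theorem}\label{thm-local}
Let $\psi:M^n\to\mathbb{Q}^{n+1}_c$, $c\ne0$, be a gradient Ricci soliton hypersurface, not necessarily complete. On each regular set one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $s=1$; or $s=2$ with multiplicities $1,n-1$; or $s=3$ with multiplicities $1,1,n-2$;
\item[{\rm (ii)}] $\Lambda=0$, the potential is constant and there are two constant principal curvatures;
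\item[{\rm (iii)}] $\Lambda>0$, $s\ge3$ and exactly one index is active, so that $\nabla f$ is a principal direction.
\end{itemize}
In particular, if $\Lambda<0$, then at every point of $M$ some principal curvature has multiplicity at least $n-2$.
\end{theorem}

\proof Suppose $s\ge3$, so that some index is active. If two are active, Proposition \ref{prop-two} gives $s=3$ with two simple principal curvatures, which is (i). If only one is active, Proposition \ref{prop-one} gives (iii).

If $s\le2$ and (i) fails, there are two principal curvatures and both are multiple. By Lemma \ref{lem-inert} both are inert. So $f$ is constant, and $\lambda_1,\lambda_2$ are constant by Proposition \ref{prop-first}. Then \eqref{gauss-eta} gives $\lambda_1\lambda_2=-c$. On the other hand, $\lambda_1$ and $\lambda_2$ are the roots of $p$, so that $\lambda_1\lambda_2=\rho-(n-1)c$. Hence $\Lambda=0$.

The last assertion follows because the regular sets are dense, and having an eigenvalue of multiplicity at least $n-2$ is a closed condition. \qed

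\section{The weak maximum principle and solitons in the sphere}\label{sec-sphere}

A multiple principal curvature produces a warped product structure. In the sphere the warping function is bounded, and this is incompatible with (F2) unless $\rho$ is large enough.

\begin{theorem}\label{thm-sphere}
Let $\psi:M^n\to\mathbb{S}^{n+1}$, $n\ge4$, be a complete gradient Ricci soliton hypersurface of the unit sphere. Then $\rho\ge n-3$. In particular, the soliton is shrinking.
\end{theorem}

\proof Passing to the universal covering, we may assume that $M$ is simply connected. We reason by contradiction and suppose that $\rho<n-3$. Then $\Lambda<0$, so each regular set falls under case (i) of Theorem \ref{thm-local}. Let $z$ be the principal curvature of highest multiplicity $m\ge n-2\ge2$ on such a set, and let $E$ be its eigenbundle.

\vspace{2mm}
\noindent\emph{Step 1: the rank of $A$.} No open subset of $M$ has constant curvature $k\ge1$. Indeed, on such a set $\nabla^2f$ is a constant multiple of $g$, so the Ricci identity gives $\nabla f=0$ and $\rho=(n-1)k$. This excludes $m=n$, and it also excludes that $m=n-1$ and $z$ vanishes on an open set. If $m=n-2$ and $z$ vanishes on an open set, then \eqref{loewner} and \eqref{hess-frame} give $p(0)=0$, that is, $\rho=n-1$, which is again excluded.

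Thus on a dense open subset of $M$ we have $m\le n-1$ and $z\ne0$. There ${\rm rank}\,A\ge3$, because when $m=n-2$ the two simple principal curvatures cannot both vanish. Moreover, $z$ is inert by Lemma \ref{lem-inert}.

\vspace{2mm}
\noindent\emph{Step 2: a warped product.} Let $U$ be a small connected open subset of this dense set. Since $m\ge2$, the leaves of $E$ are pieces of round $m$-spheres of $\mathbb{S}^{n+1}$ (see \cite{DT}), so they are totally umbilical in $M$ with parallel mean curvature. Since $z$ is inert, parts (i), (iii) and (iv) of Proposition \ref{prop-first} show that $E^\perp$ is totally geodesic. By a theorem of Hiepko \cite{Hiepko}, $U$ is isometric to an open subset of a warped product $B\times_h\mathbb{S}^m$ whose fibres are the leaves of $E$. Furthermore, $f$ is a function on $B$.

Planes tangent to the fibres have curvature $(1-|\nabla h|^2)/h^2$. The component of \eqref{soliton} along the fibres is
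\[
\frac{(m-1)(1-|\nabla h|^2)}{h^2}-\frac{\Delta_Bh}{h}+\frac{\langle\nabla f,\nabla h\rangle}{h}=\rho,
\]
that is, $\Delta_f\log h=(m-1)h^{-2}-\rho$. In terms of $w=h^2$ this reads
\begin{equation}\label{eq-w}
w\,\Delta_fw=|\nabla w|^2+2(m-1)w-2\rho w^2 .
\end{equation}

\vspace{2mm}
\noindent\emph{Step 3: extension to $M$.} Let $\xi_a$ be the Killing fields on $U$ induced by the standard basis of $\mathfrak{so}(m+1)$. By (F1) and Nomizu's theorem \cite{Nomizu}, they extend to Killing fields on the simply connected analytic manifold $M$. Define on all of $M$ the analytic tensors
\[
\mathcal{P}=\sum_a\langle\xi_a,\cdot\,\rangle\xi_a,\qquad w=\frac1m{\rm tr}\,\mathcal{P}.
\]
On $U$ we have $w=h^2$, and $\mathcal{P}/w$ is the orthogonal projection onto $E$. The following analytic identities hold on $U$, and therefore on $M$:
\begin{itemize}
\item[(a)] equation \eqref{eq-w}, and $\mathcal{P}^2=w\mathcal{P}$;
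\item[(b)] $4w^2\langle\Rm(\mathcal{P}X,\mathcal{P}Y)\mathcal{P}Y,\mathcal{P}X\rangle=(4w-|\nabla w|^2)\,|\mathcal{P}X\wedge\mathcal{P}Y|^2$;
\item[(c)] the skew-symmetric endomorphisms $\mathcal{P}X\wedge\mathcal{P}Y$, acting as derivations, annihilate $\Rm$.
\end{itemize}
Property (c) holds on $U$ by \eqref{gauss}, because these endomorphisms commute with $A$ there.

We claim that $w\le1$ on $M$. By Step 1 it suffices to check this at a point where $w>0$ and ${\rm rank}\,A\ge3$. By (a), $\mathcal{P}/w$ is the orthogonal projection onto an $m$-dimensional subspace $\mathcal{D}$. By (c) and \eqref{gauss}, $[J,A]\wedge A=0$ for every $J\in\mathfrak{so}(\mathcal{D})$. Hence $[J,A]=0$ by Lemma \ref{lem-rank}, and $A$ acts on $\mathcal{D}$ as a multiple of the identity. By \eqref{gauss} the planes in $\mathcal{D}$ then have curvature at least $1$, while by (b) they have curvature at most $1/w$. This proves the claim.

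\vspace{2mm}
\noindent\emph{Step 4: conclusion.} We have $0<\sup_Mw\le1$. By \eqref{eq-w}, at the points where $w>0$,
\[
\Delta_fw\ge2(m-1)-2\rho w\ge2\min\{m-1,\;m-1-\rho\}.
\]
The last constant is positive, since $m\ge2$ and $m-1\ge n-3>\rho$. This contradicts the weak maximum principle (F2). \qed

\begin{remark}
Examples \ref{ex-clifford} and \ref{ex-cylinder} show that every value $\rho\ge n-2$ occurs. We do not know whether values in the interval $[n-3,n-2)$ do.
\end{remark}

\section{A pinching inequality}\label{sec-pinching}

In this section $c=-1$ and we work at a single point. Let $e_1,\dots,e_n$ be a principal frame, with principal curvatures now listed with multiplicity. The bivectors $e_i\wedge e_j$ diagonalize the curvature operator, with eigenvalues $K_{ij}=\lambda_i\lambda_j-1$. We write $x_\pm=\max\{\pm x,0\}$ and define
\[
q_{ij}=K_{ij}^2+\sum_{k\ne i,j}K_{ik}K_{jk},\qquad\Phi^2=\sum_{i<j}(K_{ij})_-^2,\qquad\mathcal{Q}=\sum_{i<j}(K_{ij})_-\,q_{ij} .
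\]

If $R>0$, then $H^2-|A|^2=R+n(n-1)>0$, and we choose the normal so that $H>|A|$. The sum of any $n-1$ principal curvatures is then positive. In particular, at least two of them are positive.

\begin{proposition}\label{prop-pinch}
Let $n\ge4$ and suppose that some principal curvature has multiplicity at least $n-2$. If $R>0$ and $\Phi>0$, then
\begin{equation}\label{pinch}
R\,\mathcal{Q}+\Phi^2|\Ric|^2>0 .
\end{equation}
\end{proposition}

\proof Let $m=n-2\ge2$. List the principal curvatures as $x\le y$ and $z$, the last one repeated $m$ times; coincidences are allowed. The numbers $K_{ij}$ are
\[
K=xy-1,\qquad P=xz-1,\qquad Q=yz-1,\qquad S=z^2-1,
\]
with multiplicities $1$, $m$, $m$ and $\binom m2$. The Ricci eigenvalues are
\[
r_x=K+mP,\qquad r_y=K+mQ,\qquad r_z=P+Q+(m-1)S,
\]
and $R=r_x+r_y+mr_z$. If $z\le0$, then $x,y>0$ and so $P,Q<0$. If $z>0$, then $P\le Q$.

Put $t=|\Ric|^2/R>0$, $a=K_-$, $b=P_-$ and $\bar b=Q_-$. Then
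\[
\mathcal{Q}+t\Phi^2=I+\binom m2S_-\big(P^2+Q^2+(m-1)S^2+tS_-\big),
\]
where
\begin{align*}
I={}&a(K^2+mPQ)+mb\big(P^2+KQ+(m-1)PS\big)\\
&+m\bar b\big(Q^2+KP+(m-1)QS\big)+t(a^2+mb^2+m\bar b^2).
\end{align*}
It is enough to show that $I>0$ whenever $(a,b,\bar b)\ne0$. We distinguish four cases.

\vspace{2mm}
\noindent\emph{Case 1: $P\ge0$.} Then $z>0$ and $Q\ge0$, so that $I=a(K^2+mPQ)+ta^2>0$.

\vspace{2mm}
\noindent\emph{Case 2: $P<0\le Q$ and $K\ge0$.} Here $z$, $y$ and $x$ are positive and $xy\ge1>xz$. Hence $y>z$ and $Q\ge S$. We have
\[
I=mb^2\Big(b+\frac{KQ}{b}-(m-1)S+t\Big).
\]
This is positive if $S\le0$, and also if $K\ge mb$, since then $KQ/b\ge mQ\ge(m-1)S$.

Suppose that $S>0$ and $K<mb$. Then $r_x<0$, and $r_y-r_z=K+b+(m-1)(Q-S)>0$. If $r_z>0$, it follows that
\[
|\Ric|^2-r_zR=r_x(r_x-r_z)+r_y(r_y-r_z)>0 .
\]
So $t>r_z=Q-b+(m-1)S$, and this inequality is trivially true if $r_z\le0$. Therefore $I>mb^2Q>0$.

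\vspace{2mm}
\noindent\emph{Case 3: $P<0\le Q$ and $K<0$.} Now $r_y=mQ-a$ and $r_z=Q-b+(m-1)S$, and we can write
\[
I=t(a^2+mb^2)-(r_ya^2+mr_zb^2)+mQ(a-b)^2 .
\]
Since $r_x<0$, the number $D=r_y+mr_z$ satisfies $D>R>0$. Hence $t>(r_y^2+mr_z^2)/D$. Replacing $t$ by this smaller number, we obtain
\[
I>\frac mD\,(r_yb-r_za)^2+m\Big(Q-\frac{r_yr_z}{D}\Big)(a-b)^2 .
\]
If $r_yr_z\le0$, the right side is non-negative. Otherwise $r_y,r_z>0$, and then $r_yr_z/D\le r_y/m\le Q$. In both cases $I>0$.

\vspace{2mm}
\noindent\emph{Case 4: $P<0$ and $Q<0$.} Put $\beta=b+\bar b$ and $\sigma=(m-1)S$. The first term of $I$ is non-negative and $2b\bar bK\le(b^2+\bar b^2)K_+$. Thus
\[
I\ge m(b^3+\bar b^3)+m(b^2+\bar b^2)(t-K_+-\sigma_+),
\]
and it suffices to prove that $t\ge K_++\sigma_+$. We have
\[
R=2K+m\sigma-2m\beta,\qquad|\Ric|^2\ge\tfrac12(2K-m\beta)^2+m(\sigma-\beta)^2 .
\]
Since $R>0$, at least one of $K$ and $\sigma$ is positive.
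\begin{itemize}
\item If $\sigma\le0<K$, then $|\Ric|^2\ge K(2K-2m\beta)\ge KR$.
\item If $K\le0<\sigma$, then $|\Ric|^2\ge\sigma(m\sigma-2m\beta)\ge\sigma R$.
\item If $K>0$ and $\sigma>0$, a direct expansion gives
\[
|\Ric|^2-(K+\sigma)R\ge(m+2)\Big(\frac m2\beta^2-K\sigma\Big).
\]
In this situation $(1-b)(1-\bar b)=xyz^2>1$, which forces $b,\bar b>1$. Therefore
\[
KS<xyz^2=(b-1)(\bar b-1)<\beta^2/4,
\]
and so $K\sigma<m\beta^2/2$.
\end{itemize}
This completes the proof. \qed

\begin{remark}
Inequality \eqref{pinch} has no analogue for $c>0$. For $n=4$, $c=1/3$ and $A={\rm diag}(1,1,-1,-1)$, the tensor \eqref{gauss} is Ricci-flat but not flat. This is why the present method does not reach the shrinking solitons of the sphere.
\end{remark}

\section{Shrinking solitons in hyperbolic space}\label{sec-hyp}

\begin{theorem}\label{thm-hyp}
Let $\psi:M^n\to\mathbb{H}^{n+1}$, $n\ge3$, be a complete shrinking gradient Ricci soliton hypersurface. Then $\psi$ is a covering of a geodesic sphere, of a horosphere or of a tube $\mathbb{R}\times\mathbb{S}^{n-1}(r)$ around a geodesic.
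\end{theorem}

\proof We first show that the curvature operator is non-negative. By (F3) and (F4) we may assume that $n\ge4$ and $R>0$. Since $c=-1$ and $\rho>0$, we have $\Lambda=-(\rho+n-2)<0$. By Theorem \ref{thm-local}, Proposition \ref{prop-pinch} applies at every point where $\Phi>0$.

On a gradient Ricci soliton the evolution equations for the curvature take the form (see \cite{Hamilton86}, \cite{PW})
\begin{equation}\label{evolution}
\Delta_fR=2\rho R-2|\Ric|^2,\qquad\langle(\Delta_f\Rm)(e_i,e_j)e_j,e_i\rangle=2\rho K_{ij}-2q_{ij} .
\end{equation}
The second formula is written at a point, in a principal frame.

The function $\Phi$ is the distance of the curvature operator from the cone of non-negative operators. This distance is convex, invariant under the orthogonal group, and locally of class $C^{1,1}$ outside the cone. Its differential at $\Rm$ is diagonal in the basis $e_i\wedge e_j$, with entries $-(K_{ij})_-/\Phi$. By \eqref{evolution} we therefore have
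\[
\Delta_f\Phi\ge2\rho\,\Phi+\frac{2\mathcal{Q}}{\Phi}
\]
almost everywhere on $\{\Phi>0\}$. On the same set, $u=\Phi/R$ satisfies
\begin{equation}\label{div-u}
e^f{\rm div}\big(e^{-f}R^2\nabla u\big)=R\Delta_f\Phi-\Phi\Delta_fR\ge\frac{2}{\Phi}\big(R\,\mathcal{Q}+\Phi^2|\Ric|^2\big)=:W,
\end{equation}
and $W>0$ by Proposition \ref{prop-pinch}.

Next we check that $\Phi\in L^2(e^{-f})$. Order the principal curvatures as $\lambda_1\le\dots\le\lambda_n$, with the normal chosen as in Section \ref{sec-pinching}. If $\lambda_1\ge0$, then $(K_{ij})_-\le1$. If $\lambda_1<0$, then $H-\lambda_1\ge\lambda_n$, and so
\[
(K_{ij})_-\le1+|\lambda_1|\lambda_n\le(n-1)+|\lambda_1|(H-\lambda_1)=|\Ric(e_1,e_1)| .
\]
Thus $\Phi\le C(n)(1+|\Ric|)$, and (F3) gives $\int_M\Phi^2e^{-f}<\infty$.

Fix $\epsilon>0$. Let $\varphi$ be a Lipschitz cut-off function equal to $1$ on a geodesic ball $B_r$, vanishing outside $B_{2r}$, and with $|\nabla\varphi|\le1/r$. We multiply \eqref{div-u} by $\varphi^2(u-\epsilon)_+e^{-f}$ and integrate by parts to get
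\begin{align*}
\int_{\{u>\epsilon\}}\varphi^2(u-\epsilon)We^{-f}
&\le\int_{\{u>\epsilon\}}R^2\Big(2\varphi(u-\epsilon)|\nabla\varphi||\nabla u|-\varphi^2|\nabla u|^2\Big)e^{-f}\\
&\le\int_{\{u>\epsilon\}}|\nabla\varphi|^2R^2u^2e^{-f}\le\frac1{r^2}\int_M\Phi^2e^{-f}.
\end{align*}
Letting $r\to\infty$ shows that the open set $\{u>\epsilon\}$ is empty. Since $\epsilon$ is arbitrary, $\Phi\equiv0$.

Hence in all cases the curvature operator is non-negative. This means that $\lambda_i\lambda_j\ge1$ for $i\ne j$, so $A$ has rank $n$. By (F4), $M$ is locally symmetric. Differentiating \eqref{gauss} we find $\nabla_XA\wedge A=0$ for all $X$, and Lemma \ref{lem-rank} gives $\nabla A=0$.

A hypersurface of $\mathbb{H}^{n+1}$ with parallel second fundamental form is an open part of a totally umbilical hypersurface, or of a standard product $\mathbb{S}^k\times\mathbb{H}^{n-k}$ with $1\le k\le n-1$ \cite{Lawson}, \cite{Ryan}. Among these, only geodesic spheres, horospheres and the products with $k=n-1$ have non-negative sectional curvature. Since $M$ is complete, $\psi$ is a covering map onto one of them. \qed

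All three hypersurfaces do carry shrinking soliton structures, by the examples of Section \ref{sec-prelim}. In the compact case no assumption is needed on the type of the soliton or on its vector field.

\begin{corollary}\label{cor-compact}
Let $M^n$, $n\ge3$, be a compact connected manifold isometrically immersed in $\mathbb{H}^{n+1}$. Suppose that $\Ric+\frac12\mathcal{L}_Xg=\rho g$ for some vector field $X$ and some constant $\rho$. Then $M$ is a geodesic sphere.
\end{corollary}

\proof A compact Ricci soliton is gradient \cite{Perelman}, and it is Einstein if $\rho\le0$ \cite{Hamilton95}, \cite{Ivey93}. At a point of $M$ farthest from a fixed origin, all the principal curvatures are larger than $1$ for the inward normal, so that $\Ric>0$ there. Hence $\rho>0$, and Theorem \ref{thm-hyp} applies. \qed

\end{document}
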